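\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\M}{\mathfrak{M}}
\DeclareMathOperator{\rmax}{rmax}

\begin{document}

\title{Base divisors and contact type of $\mu$-constant deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{vanishing cobordism} of a deformation $\{f_t\}$ of an isolated hypersurface singularity in $\C^n$ is the part of $f_t^{-1}(0)$ lying between a Milnor sphere of $f_t$ and a Milnor sphere of $f_0$. Suppose that $n\geq 3$, that this cobordism is non-singular, and that all the $f_t$'s agree on some hypersurface through the origin, as happens for any deformation $f+tg$. We show that the cobordism then carries a strictly plurisubharmonic Morse function with exactly $\mu(f_0)-\mu(f_t)$ critical points. In particular, if the deformation is $\mu$-constant, then the embedded contact type of the link and the Stein homotopy type of the Milnor fibre are constant. This is a symplectic version of Parusi\'nski's topological triviality theorem. It implies that, in any linear system of germs, all members with minimal Milnor number have the same embedded contact type. The proof rests on a bound for the number of critical Weinstein handles in terms of a divisor with arbitrary singularities.
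\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\{f_t\}$ be a holomorphic family of function-germs at the origin of $\C^n$, $n\geq 3$, having isolated singularities and the same Milnor number. To separate components of a $\mu$-constant or $\mu^*$-constant stratum, as Eyral and Oka \cite{EO} do for Zariski pairs of surfaces, one needs to know what such a family preserves. It preserves the embedded topological type, by L\^e--Ramanujam \cite{LR} for $n\neq 3$ and by the recent preprint \cite{OAI} for $n=3$. The link also carries a natural contact structure \cite{V}, and its embedded contact type is a finer invariant; for instance, McLean \cite{McL} showed that it determines the multiplicity and the log canonical threshold. Is it preserved too?

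The answer is positive if the family has a uniform Milnor radius (see \cite{Pe}), and so for $\mu^*$-constant families \cite{T}. In general, the links of $f_t$ and $f_0$ are only known to be the two ends of a Stein cobordism, which we call the ``vanishing cobordism''. For $n\geq 4$ it is diffeomorphic to a product, but a smoothly trivial Stein cobordism need not be symplectically trivial (see \cite{SS,La}). Fern\'andez de Bobadilla and Pe\l ka \cite[\S 1.1]{FP} identify the symplectic triviality of the vanishing cobordism as a difficult problem, and their proof of the equimultiplicity of $\mu$-constant families is designed to avoid it.

The main goal of this paper is to solve the problem, in all dimensions, for deformations ``with a base divisor'', that is, of the form
\begin{equation}\label{form}
f_t(\bz)=f(\bz)+g(\bz)\,h(\bz,t),\qquad g(\bo)=0,\quad h(\bz,0)=0.
\end{equation}
No condition is put on the singularities of $g$ or of the divisor $f=g=0$, which may be non-isolated or non-reduced. In particular, every first-order deformation $f+tg$ is of this form. We show that if \eqref{form} is $\mu$-constant, then the embedded contact type of the link and the Stein homotopy type of the Milnor fibre are constant (see Theorem \ref{mt3}). For the deformations $f+tg$, topological triviality is a theorem of Parusi\'nski \cite{P}.

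It follows that, in any linear system of germs, the members with minimal Milnor number all have the same embedded contact type (see Corollary \ref{cor-lin}). This settles the problem for every $\mu$-constant family whose general member is convenient and Newton non-degenerate, whatever its dependence on $t$ (see Corollary \ref{cor-newton}). Here the Newton boundary may jump and the special member may be degenerate. The closest earlier results, due to Oka \cite{O} and to Leyton-\'Alvarez, Mourtada and Spivakovsky \cite{LMS}, concern families of non-degenerate functions. We do not settle the problem for arbitrary $\mu$-constant families (see Remark \ref{rk-open}).

Theorem \ref{mt3} comes from a statement in which the Milnor number is allowed to drop. If it drops by $\delta$ and the vanishing cobordism is non-singular, then this cobordism consists of exactly $\delta$ Weinstein handles, all of index $n-1$ (see Theorem \ref{mt2}). When $g$ is a generic linear form, we obtain that the Milnor fibre of any isolated surface singularity in $\C^3$ has a Stein handle decomposition without $1$-handles (see Corollary \ref{cor-LP}). The corresponding smooth statement is due to L\^e and Perron \cite{LP}.

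The main tool is a bound for the number of handles of maximal index (see Theorem \ref{mt1}). On the hypersurface $f_t=0$, we replace the function $\Vert\bz\Vert^2$ by $\Vert\bz\Vert^2+N|g|^2$ with $N$ large. The critical points then move either to the divisor $g=0$ or to the critical points of $g$ outside this divisor. We show that those of the first kind never have maximal index, however singular the divisor is. Those of the second kind are counted by an Euler characteristic. Handles of smaller index can afterwards be cancelled by a theorem of Cieliebak and Eliashberg \cite{CE}. The use of the levels of $g$ on $f_t=0$ goes back to Parusi\'nski \cite{P}. The index estimate is in the spirit of stratified Morse theory \cite{GM}, and we prove it on the relative conormal space of $g$ (see \cite{HMS}).

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stein cobordisms and vanishing cobordisms}\label{sect-prel}
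%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section collects the known facts that we need. Throughout the paper, $\bz=(z_1,\ldots,z_n)$ are coordinates for $\C^n$, we put $r(\bz):=\Vert\bz\Vert^2$, and $B_\varepsilon$ is the closed ball $\{r\leq\varepsilon^2\}$, with boundary $S_\varepsilon$. We write $\M$ for the maximal ideal of $\C\{\bz\}$ and $\mu_\bo(f)$ for the Milnor number of $f$ at $\bo$.

\subsection{Stein cobordisms}\label{subsect-stein}
Our reference is \cite{CE}. A \emph{Stein cobordism} $(W,\varphi)$ of complex dimension $d$ is a compact complex manifold $W$ with boundary $\partial_-W\sqcup\partial_+W$, together with a smooth strictly plurisubharmonic function $\varphi$ for which $\partial_-W$ and $\partial_+W$ are regular level sets, of minimal and maximal value respectively. If $\partial_-W=\emptyset$, we speak of a \emph{Stein domain}. Two Stein domains are \emph{Stein homotopic} if they belong to a smooth family of Stein domains parametrized by an interval.

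A non-degenerate critical point of $\varphi$ has index at most $d$ and corresponds to a Weinstein handle of the same index. We say that it is \emph{subcritical} if its index is less than $d$.

Each regular level set of $\varphi$ is strictly pseudoconvex, and its complex tangent hyperplanes form a contact structure. Let $\Sigma_s\subseteq\C^n$ be a smooth one-parameter family of compact strictly pseudoconvex hypersurfaces, and let $V_s$ be a smooth family of complex hypersurfaces, non-singular along $\Sigma_s$ and transverse to it. Then the pairs $(\Sigma_s,\Sigma_s\cap V_s)$ are all contactomorphic. This follows from Gray's theorem and the isotopy extension theorem for contact submanifolds (see \cite[\S\S 2.2 and 2.6]{G}). We refer to it as \emph{Gray stability}.

We shall glue plurisubharmonic functions by means of a \emph{regularized maximum}. For any $\eta>0$, this is a smooth convex function $\rmax(x,y)\geq\max(x,y)$ which equals $\max(x,y)$ when $|x-y|\geq\eta$ and whose partial derivatives are non-negative with sum $1$. If $\varphi_1$ and $\varphi_2$ are strictly plurisubharmonic, then so is $\rmax(\varphi_1,\varphi_2)$, and its differential at each point is a convex combination of $d\varphi_1$ and $d\varphi_2$.

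\subsection{The Cieliebak--Eliashberg theorem}
The following statement is the only deep input from Stein geometry in our proofs.

\begin{theorem}[Cieliebak--Eliashberg]\label{thm-CE}
Let $(W,\varphi)$ be a Stein cobordism of complex dimension $d$ such that all the critical points of $\varphi$ are non-degenerate and subcritical. Assume either that $d\geq 3$ and $W$ is diffeomorphic to $\partial_-W\times[0,1]$, or that $d=2$ and $H_*(W,\partial_-W;\Z)=0$. Then there is a function $\varphi'$ without critical points such that $(W,\varphi')$ is a Stein cobordism for the same complex structure.
\end{theorem}

For $d\geq 3$, this is a special case of the Stein $h$-cobordism theorem \cite[\S 15.3]{CE}. For $d=2$, it follows from the moves of \cite[Chapter 10]{CE} (isotopy of attaching spheres, reordering of critical values, and cancellation), which keep the complex structure fixed. Indeed, the indices are then $0$ and $1$, and the Morse differential is an isomorphism. So each point of index $0$ is joined to some point of index $1$ by exactly one trajectory, and the critical points can be cancelled one pair at a time.

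\subsection{Admissible functions}\label{subsect-adm}
Write $B:=B_\varepsilon$ and $S:=S_\varepsilon$. Let $V\ni\bo$ be an analytic subset of pure dimension $d\geq 2$ of a neighbourhood of $B$. We assume that $V\setminus\{\bo\}$ is non-singular and transverse to $S$, and we put
\begin{equation*}
V^*:=(V\cap B)\setminus\{\bo\}.
\end{equation*}
We do not assume that $\varepsilon$ is a Milnor radius for $V$, so $r$ may have critical points on $V^*$.

\begin{definition}
A smooth function $\psi\colon V^*\to(0,\infty)$ is called \emph{admissible} if it is strictly plurisubharmonic, if $\psi=cr$ near $\bo$, and if $\psi=c'r+c''$ near $S$, for some constants $c,c'>0$ and $c''\in\mathbb{R}$.
\end{definition}

By the maximum principle, such a function attains its maximum exactly on $V\cap S$. For small $\varepsilon'>0$, it therefore makes $V\cap\{\varepsilon'\leq\Vert\bz\Vert\leq\varepsilon\}$ into a Stein cobordism.

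\begin{proposition}\label{prop-glue}
Let $\varphi\colon V^*\to(0,\infty)$ be a smooth strictly plurisubharmonic function tending to $0$ at $\bo$. Suppose that no convex combination of $d\varphi$ and $dr$ vanishes outside some compact set $K\subseteq V^*\setminus S$. Then there is an admissible function $\psi$ which has no critical point outside $K$ and such that $\psi-\varphi$ is constant near $K$.
\end{proposition}

\begin{proof}
Choose $a>0$ and $0<r_1<\varepsilon^2$ such that $\varphi>3a$ and $r<r_1$ on $K$, and choose $c>0$ with $c\varepsilon^2<a$. Take $\eta=a/2$ in the regularized maximum, and put
\begin{equation*}
\psi:=\rmax\big(\rmax(cr,\varphi-a),\,A(r-r_1)\big)
\end{equation*}
with $A$ large. Then $\psi\geq cr>0$. Moreover, $\psi=cr$ near $\bo$, $\psi=\varphi-a$ near $K$, and $\psi=A(r-r_1)$ near $S$. At each point, $d\psi$ is a positive multiple of a convex combination of $d\varphi$ and $dr$.
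\end{proof}

\subsection{The vanishing cobordism}\label{subsect-van}
Let $f\in\M$ have an isolated critical point at $\bo$, with $n\geq 3$, and let $\varepsilon$ be a Milnor radius for $f$. The \emph{embedded contact type} of $f$ is the contactomorphism class of the pair $(S_\varepsilon,S_\varepsilon\cap f^{-1}(0))$. The \emph{Milnor fibre} of $f$ is the Stein domain $(f^{-1}(v)\cap B_\varepsilon,r)$, where $0<|v|\ll\varepsilon$; it is well defined up to Stein homotopy.

Let $\{f_t\}$ be a holomorphic deformation of $f=f_0$ with $f_t(\bo)=0$. For $0<|t|\ll\varepsilon$, put
\begin{equation*}
V_t:=f_t^{-1}(0)\quad\mbox{and}\quad\delta:=\mu_\bo(f)-\mu_\bo(f_t).
\end{equation*}
The Milnor numbers of the critical points of $f_t$ in $B\setminus\{\bo\}$ add up to $\delta$. If $\varepsilon'<\varepsilon$ is a Milnor radius for $f_t$, then
\begin{equation*}
W_t:=V_t\cap\{\varepsilon'\leq\Vert\bz\Vert\leq\varepsilon\}
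\end{equation*}
is the \emph{vanishing cobordism} of the deformation.

Suppose that $V_t^*$ is non-singular, which is automatic if $\delta=0$. For $|t|\ll\eta\ll\varepsilon$, the tube $B\cap\{|f_t|\leq\eta\}$ is contractible. Up to homotopy, it is obtained from $V_t\cap B$ by attaching $\delta$ cells of dimension $n$ (see \cite{M,Si}). Thus $V_t\cap B$ is simply connected, and its only non-zero reduced homology group is $\Z^\delta$, in degree $n-1$. Since $V_t\cap B_{\varepsilon'}$ is a cone over $\partial_-W_t$, we get
\begin{equation}\label{homology}
H_{n-1}(W_t,\partial_-W_t;\Z)=\Z^\delta
\quad\mbox{and}\quad
H_j(W_t,\partial_-W_t;\Z)=0\ \mbox{ for } j\neq n-1.
\end{equation}
If $n\geq 4$, then $\partial_-W_t$ is simply connected \cite[Theorem 5.2]{M}, and so is $W_t$ by van Kampen's theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A bound for the number of handles of maximal index}\label{sect-bound}
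%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we prove the bound announced in the introduction (see Theorem \ref{mt1} below). Throughout this section, $V$ is as in \S\ref{subsect-adm}, and $g$ is a holomorphic function on a neighbourhood of $B$ such that $g(\bo)=0$ and
\begin{equation*}
D:=V\cap g^{-1}(0)
\end{equation*}
is nowhere dense in $V$. All differentials are taken on the manifold $V\setminus\{\bo\}$.

\begin{definition}\label{def-tame}
Let $\varphi$ be a smooth real function on $V\setminus\{\bo\}$. A point of $V\setminus\{\bo\}$ is \emph{regular for $(\varphi,g)$} if there are a neighbourhood $U$ of this point and a constant $c>0$ such that
\begin{equation*}
\Vert d(\varphi+\kappa|g|^2)\Vert\geq c\ \mbox{ on } U\ \mbox{ for every } \kappa\geq 0.
\end{equation*}
We say that $g$ is \emph{tame along $S$} if every point of $V\cap S$ is regular for $(r,g)$ and $dg$ does not vanish on $(V\cap S)\setminus D$.
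\end{definition}

The next two propositions are proved by classical arguments. The first says that these conditions always hold near the origin.

\begin{proposition}\label{prop-origin}
If $\bz\in V\setminus\{\bo\}$ is close enough to $\bo$, then $\bz$ is regular for $(r,g)$, and $dg(\bz)\neq 0$ unless $\bz\in D$.
\end{proposition}

\begin{proof}
The critical points of $g$, together with $\bo$, form an analytic set, and $g$ is constant on each of its irreducible components. This gives the second assertion.

Along a real analytic arc which starts at $\bo$ and then lies in $V\setminus D$, both $r$ and $|g|^2$ have positive derivatives for small positive values of the parameter. By the curve selection lemma, $dr+\kappa\, d|g|^2\neq 0$ for all $\kappa\geq 0$ at the points of $V\setminus D$ close to $\bo$ (compare \cite[Corollary 3.4]{M}). As $d|g|^2\neq 0$ at these points, they are regular.

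Now choose a stratification of $D$ satisfying Thom's $a_g$ condition \cite{H}. Near $\bo$, the function $r$ has no critical point on $V\setminus\{\bo\}$ or on any stratum of $D\setminus\{\bo\}$. Suppose that a point $\bz\in D\setminus\{\bo\}$ close to $\bo$ is not regular. Then there are $\bz_k\to\bz$ and $\kappa_k\geq 0$ such that
\begin{equation*}
0\neq\partial r(\bz)=-\lim_{k\to\infty}\kappa_k\,\overline{g(\bz_k)}\,dg(\bz_k).
\end{equation*}
So $\partial r(\bz)$ vanishes on a limit of tangent spaces to the fibres of $g$. By the $a_g$ condition, it vanishes on the tangent space to the stratum through $\bz$, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop-euler}
If $g$ is tame along $S$, then $g$ has finitely many critical points in $V^*\setminus D$, and the sum of their Milnor numbers is
\begin{equation}\label{def-nu}
\nu:=(-1)^d\big(\chi(V\cap B)-\chi(D\cap B)\big).
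\end{equation}
\end{proposition}

\begin{proof}
Only finitely many components of the critical locus meet $B$, and $g$ is constant on each of them. Since those on which $g\neq 0$ do not meet $S$, the critical points in $V^*\setminus D$ form a compact analytic subset of the open ball, that is, a finite set.

For small $\eta>0$, the inclusion of $D\cap B$ in $T:=V\cap B\cap\{|g|\leq\eta\}$ is a homotopy equivalence. At each point of $(V\cap S)\setminus D$, the covectors $dr$ and $d|g|$ are non-zero and do not have opposite directions. Hence $|g|$ has a gradient-like vector field which points outwards along $S$. It follows that the homotopy type of the sublevel sets of $|g|$ changes only at the critical points of $g$. A critical point with Milnor number $m$ splits, under a small perturbation, into $m$ non-degenerate critical points of $\log|g|$ of index $d$. Therefore $\chi(V\cap B)-\chi(T)$ is $(-1)^d$ times the sum of the Milnor numbers.
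\end{proof}

The main result of this section says that the divisor $D$ itself produces only subcritical handles.

\begin{theorem}\label{mt1}
Assume that $g$ is tame along $S$, and let $\nu$ be the number \eqref{def-nu}. Then there exist an admissible Morse function $\psi$ on $V^*$ and a regular value $0<b<\max\psi$ such that:
\begin{enumerate}
\item every critical point in $\{\psi<b\}$ is subcritical;
\item there are at most $\nu$ critical points in $\{\psi>b\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $X:=V^*\setminus S$. By tameness and Proposition \ref{prop-origin}, the points of $V^*$ which are not regular for $(r,g)$ form a compact subset of $X$. Choose an open neighbourhood $\Omega$ of this set and a compactly supported smooth function $\sigma$ on $X$ which equals $1$ on $\Omega$. For $\ba\in\C^n$, define
\begin{equation*}
r_\ba:=r+\sigma\cdot\operatorname{Re}(a_1z_1+\cdots+a_nz_n).
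\end{equation*}
For small $\ba$, this function is positive and strictly plurisubharmonic. The compact set $\operatorname{supp}\sigma\setminus\Omega$ consists of points regular for $(r,g)$, and they remain regular for $(r_\ba,g)$. So the set $K$ of points of $V^*$ which are not regular for $(r_\ba,g)$ is a compact subset of $\Omega$. We shall study the functions
\begin{equation*}
\varphi_N:=r_\ba+N|g|^2
\end{equation*}
for generic small $\ba$ and large $N$. All their critical points lie in $K$.

Let $\mathcal{L}\subseteq T^*X$ be the relative conormal space of $g$, that is, the closure in the holomorphic cotangent bundle of
\begin{equation*}
\{(\bz,\lambda\, dg(\bz))\mid dg(\bz)\neq 0,\ \lambda\in\C\}.
\end{equation*}
It is an analytic set of pure dimension $d+1$ containing the zero section. Let $\pi\colon\widetilde{\mathcal{L}}\to\mathcal{L}\subseteq T^*X$ be its normalization. The map $\pi$ is finite, and it is an isomorphism onto $\mathcal{L}$ over $\{dg\neq 0\}$. We regard $g$ as a function on $\widetilde{\mathcal{L}}$, and we denote by $\theta$ the pull-back by $\pi$ of the tautological holomorphic $1$-form of $T^*X$. Over $\{dg\neq 0\}$, we have $\theta=\lambda\, dg$.

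Let $\Delta\subseteq\C$ be the finite set consisting of $0$ and the critical values of $g$ on $X$, and let $E\subseteq\widetilde{\mathcal{L}}$ be the reduced hypersurface $g^{-1}(\Delta)$. Let $\bp\in E$ be a point at which both $\widetilde{\mathcal{L}}$ and $E$ are non-singular, and put $\gamma:=g(\bp)$. Near $\bp$, there is a local equation $\tau$ of $E$ such that $g=\gamma+\tau^\alpha$ with $\alpha\geq 1$. Since $\theta$ is holomorphic and $\theta\wedge d\tau=0$, we can write
\begin{equation}\label{normalform}
g=\gamma+\tau^\alpha,\qquad\theta=u\,\tau^{\beta-1}d\tau,\qquad\lambda=u\,\tau^{\beta-\alpha}/\alpha,
\end{equation}
where $\beta\geq 1$ and $u$ is a holomorphic function which is not identically zero on $E$. Call $\bp$ \emph{good} if, in addition, $u(\bp)\neq 0$ and the covector $\pi(\bp)$ is non-zero.

The singular locus of $\widetilde{\mathcal{L}}$ has codimension at least $2$, and the zero section over $g^{-1}(\Delta)$ has dimension $d-1$. So the points of $E$ which are not good lie in a countable union of complex manifolds of dimension at most $d-1$. On the other hand, the map $\Omega\times\C^n\to T^*X$ given by $(\bz,\ba)\mapsto\partial r_\ba(\bz)$ is a submersion. By Sard's theorem, we can fix a small $\ba$ such that the graph $G\subseteq T^*X$ of $\partial r_\ba|_\Omega$ has the following property:
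\begin{equation}\label{generic}
\mbox{every point of $E\cap\pi^{-1}(G)$ is good, and $\pi|_E$ is transverse to $G$ there.}
\end{equation}
Both $E$ and $G$ have real dimension $2d$, so $E\cap\pi^{-1}(G)$ is discrete. Let $P$ be the finite set of its points which lie over $K$.

Take $\bp\in P$. By \eqref{generic}, the set $\pi^{-1}(G)$ is near $\bp$ a smooth real surface transverse to $E$, so $\tau$ is a smooth complex-valued coordinate on it. Its projection to $X$ is a smooth map $\tau\mapsto\bz_\bp(\tau)$, defined on a small disc. Along this map we have $\partial r_\ba=\lambda\,dg$ for $\tau\neq 0$, and the pull-back of $dr_\ba$ is $2\operatorname{Re}\theta$. Thus
\begin{equation}\label{alongdisc}
g(\bz_\bp(\tau))=\gamma+\tau^\alpha
\quad\mbox{and}\quad
\frac{\partial}{\partial\tau}\,r_\ba(\bz_\bp(\tau))=u(\tau)\,\tau^{\beta-1},
\end{equation}
where $u(\tau)$ is now a smooth function with $u(0)\neq 0$. As $\tau\to 0$, the covector $\lambda\,dg$ has a non-zero limit. By \eqref{normalform}, this gives
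\begin{equation}\label{ineq}
1\leq\beta\leq\alpha,\quad\mbox{with } \beta<\alpha \mbox{ if } dg(\bz_\bp(0))=0.
\end{equation}

\begin{claim}\label{claim-where}
Let $\tau_0>0$. For $N$ large, every critical point of $\varphi_N$ is of the form $\bz_\bp(\tau)$ with $0<|\tau|<\tau_0$, where $\bp\in P$ is such that $g\,dg$ vanishes at $\bz_\bp(0)$.
\end{claim}

\begin{proof}
Let $\bz_k\in K$ be a critical point of $\varphi_{N_k}$, where $N_k\to\infty$. Then
\begin{equation}\label{criteq}
\partial r_\ba(\bz_k)=-N_k\,\overline{g(\bz_k)}\,dg(\bz_k).
\end{equation}
This covector belongs to $\mathcal{L}$, so it equals $\pi(\bp_k)$ for some $\bp_k$. Since $\pi$ is proper, we may pass to a subsequence for which $\bz_k\to\bz$ and $\bp_k\to\bp$. By \eqref{criteq}, $g\,dg$ vanishes at $\bz$. Hence $\bp\in P$, and for large $k$ we have $\bz_k=\bz_\bp(\tau_k)$ with $\tau_k\to 0$. As $\bp$ is good, the left-hand side of \eqref{criteq} is non-zero for large $k$. So $\bz_k\neq\bz$, and $\tau_k\neq 0$.
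\end{proof}

\begin{claim}\label{claim-index}
If $\tau_0$ is small enough, then the critical points described in Claim \ref{claim-where} are non-degenerate. Those for which $\gamma=0$ are subcritical.
\end{claim}

\begin{proof}
Let $\bz=\bz_\bp(\tau)$ be such a point, and let $Y$ be the fibre of $g$ through $\bz$. Near $\bz$, the image of $\bz_\bp$ (restricted to a neighbourhood of $\tau$) is a real surface $Z$ transverse to the fibres of $g$, by \eqref{alongdisc}. At every point of $Z$, the differential of $\varphi_N$ vanishes on the tangent space to the fibre. Differentiating this relation along $Z$, we see that $T_\bz Y$ and $T_\bz Z$ are orthogonal for the Hessian of $\varphi_N$. We examine the two blocks in turn.

On $Y$, the function $\varphi_N$ differs from $r_\ba$ by a constant. Transversality being an open condition, \eqref{generic} shows that the restriction of $\pi$ to a level set $\{\tau=\mbox{const}\}$ close to $E$ is transverse to $G$ near $\bp$. For $\tau\neq 0$, the map $\pi$ identifies this level set locally with the conormal bundle of $Y$. So the graph of $\partial r_\ba$ is transverse to that bundle, which means that $\bz$ is a non-degenerate critical point of $r_\ba|_Y$. Since $r_\ba|_Y$ is strictly plurisubharmonic, its index is at most $d-1$.

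On $Z$, we use the coordinate $w=\log\tau$, and we write $\varphi$ for the restriction of $\varphi_N$. By \eqref{alongdisc},
\begin{equation*}
\varphi_w=u(\tau)\,\tau^\beta+N\alpha\,\tau^\alpha\bar g,
\qquad\mbox{where } \bar g=\bar\gamma+\bar\tau^\alpha.
\end{equation*}
At the critical point we therefore have
\begin{equation}\label{defQ}
Q:=N\alpha\,\tau^\alpha\bar g=-u(\tau)\,\tau^\beta\neq 0.
\end{equation}
The derivatives of $u(\tau)$ with respect to $w$ and $\bar w$ are $O(|\tau|)$. Differentiating once more and using \eqref{defQ}, we obtain
\begin{equation}\label{hessian}
\varphi_{ww}=Q\,\big(\alpha-\beta+O(|\tau|)\big)
\quad\mbox{and}\quad
\varphi_{w\bar w}=Q\,\big(\alpha\,\bar\tau^\alpha/\bar g+O(|\tau|)\big),
\end{equation}
with error terms bounded independently of $N$.

Suppose $\gamma=0$. Then $Q>0$ and $\bar\tau^\alpha/\bar g=1$. By \eqref{ineq}, we have $0\leq\alpha-\beta<\alpha$, and hence $\varphi_{w\bar w}>|\varphi_{ww}|$. So the Hessian is positive definite on $T_\bz Z$, and the index of $\bz$ is at most $d-1$.

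Suppose $\gamma\neq 0$. Then $dg(\bz_\bp(0))=0$, so $\alpha-\beta\geq 1$, while $\bar\tau^\alpha/\bar g=O(|\tau|)$. Hence $|\varphi_{ww}|>|\varphi_{w\bar w}|$, and the Hessian is non-degenerate on $T_\bz Z$.
\end{proof}

\begin{claim}\label{claim-count}
For $N$ large, there are at most $\nu$ critical points of $\varphi_N$ for which $\gamma\neq 0$.
\end{claim}

\begin{proof}
Let $\bz_0\notin D$ be a critical point of $g$, and let $\bp\in P$ lie over $\bz_0$. We write $\alpha_\bp$ and $\beta_\bp$ for the exponents in \eqref{normalform}. Equation \eqref{defQ} can be written as $\tau^{\alpha_\bp-\beta_\bp}v(\tau)=1/N$, where $v$ is smooth, independent of $N$, and $v(0)\neq 0$. As $\tau\mapsto\tau\, v(\tau)^{1/(\alpha_\bp-\beta_\bp)}$ is a local diffeomorphism, this equation has exactly $\alpha_\bp-\beta_\bp$ small solutions. By Proposition \ref{prop-euler}, it is enough to show that
\begin{equation}\label{localcount}
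\sum_{\bp\in P\ \mathrm{over}\ \bz_0}(\alpha_\bp-\beta_\bp)\leq\mu_{\bz_0}(g|_V).
\end{equation}

Choose local coordinates on $X$ at $\bz_0$, let $\xi\in\C^d$ be the corresponding fibre coordinates on $T^*X$, and put $\xi_0:=\partial r_\ba(\bz_0)\neq 0$. Near $\bp$, the function $\lambda$ has a pole along $E$, so $dg=\xi/\lambda$ vanishes along $E$. Thus $\pi$ maps a neighbourhood of $\bp$ in $E$ into $T^*_{\bz_0}X$, and by \eqref{generic} it does so locally biholomorphically. In other words, $(\xi,\tau)$ are coordinates for $\widetilde{\mathcal{L}}$ at $\bp$. On the disc $\{\xi=\xi_0\}$, we have $dg=\xi_0/\lambda$, and $1/\lambda$ has a zero of order $\alpha_\bp-\beta_\bp$ at $\tau=0$. For small $s\neq 0$, this disc therefore gives $\alpha_\bp-\beta_\bp$ points near $\bz_0$ at which $dg=s\xi_0$. The points obtained in this way, for all $\bp$ over $\bz_0$, are distinct, because $\pi$ is injective over $\{dg\neq 0\}$. Since the map $dg$ has local degree $\mu_{\bz_0}(g|_V)$, we get \eqref{localcount}.
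\end{proof}

We can now finish the proof of Theorem \ref{mt1}. At a critical point with $\gamma=0$, equation \eqref{defQ} gives $N|g|^2=|u(\tau)\tau^\beta|/\alpha$, so $\varphi_N$ is bounded there independently of $N$. At a critical point with $\gamma\neq 0$, we have $\varphi_N\geq N|\gamma|^2/2$. For $N$ large, the critical values of the first kind are thus smaller than those of the second kind.

Outside $\operatorname{supp}\sigma$, a convex combination of $d\varphi_N$ and $dr$ is of the form $d(r+\kappa|g|^2)$ with $\kappa\geq 0$, so it does not vanish. Proposition \ref{prop-glue} provides an admissible function $\psi$ with the same critical points as $\varphi_N$, near which $\psi-\varphi_N$ is one and the same constant. It remains to choose $b$ between the two groups of critical values.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the structure of the vanishing cobordism}\label{sect-structure}
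%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to the notation of \S\ref{subsect-van}. In particular, $n\geq 3$ and $f\in\M$ has an isolated critical point at $\bo$.

\begin{definition}\label{def-base}
We say that a holomorphic deformation $\{f_t\}$ of $f$ \emph{has a base divisor} if it can be written as
\begin{equation*}
f_t(\bz)=f(\bz)+g(\bz)\,h(\bz,t),
\end{equation*}
where $g\in\M$ and $h$ is a holomorphic germ with $h(\bz,0)=0$.
\end{definition}

If $f$ does not divide $g$, then $D:=\{f=g=0\}$ is a divisor common to all the hypersurfaces $V_t$. Since it does not depend on $t$, it is a cone in a ball whose radius does not depend on $t$. This is what makes the bound of Theorem \ref{mt1} sharp.

\begin{theorem}\label{mt2}
Let $\{f_t\}$ be a deformation of $f$ with a base divisor. For every sufficiently small $\varepsilon>0$, there exists $t_0>0$ with the following property. If $|t|\leq t_0$ and if $V_t^*=(V_t\cap B_\varepsilon)\setminus\{\bo\}$ is non-singular, then $V_t^*$ carries an admissible Morse function with exactly
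\begin{equation*}
\delta=\mu_\bo(f)-\mu_\bo(f_t)
\end{equation*}
critical points, all of index $n-1$. In particular, if $\mu_\bo(f_t)=\mu_\bo(f)$, then $V_t^*$ carries an admissible function without critical points.
\end{theorem}

\begin{proof}
If $f$ divides $g$, then $V_t=V_0$ and $\delta=0$, and we can take $r$ itself. So suppose that it does not. As $n\geq 3$, the germ $f$ is irreducible, and $D$ has codimension $2$ in $\C^n$. Take a Milnor radius $\varepsilon$ for $f$ so small that $D\cap B$ is a cone and that the conclusions of Proposition \ref{prop-origin} hold at every point of $V_0^*$.

\begin{claim}\label{claim-tame}
For all sufficiently small $t$, the function $g$ is tame along $S$ on $V_t$.
\end{claim}

\begin{proof}
Otherwise, there are $t_k\to 0$ and $\bz_k\in V_{t_k}$, converging to a point $\bz\in V_0\cap S$, for which one of the following holds (differentials being taken on $V_{t_k}$):
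\begin{enumerate}
\item[(a)] $d(r+\kappa_k|g|^2)(\bz_k)\to 0$ for some $\kappa_k\geq 0$;
\item[(b)] $g(\bz_k)\neq 0$ and $dg(\bz_k)=0$.
\end{enumerate}
If $g(\bz)\neq 0$, then $dg|_{V_0}(\bz)\neq 0$. This excludes (b). In case (a), it shows that the $\kappa_k$'s are bounded, and passing to the limit contradicts the regularity of $\bz$ on $V_0$.

Now suppose $g(\bz)=0$. Take local coordinates $(x,\by)$ centred at $\bz$ with $x=f$. Then $\by$ is a system of coordinates on each $V_t$. Denote by $g_t(\by)$ and $r_t(\by)$ the restrictions of $g$ and $r$ to $V_t$, and write $g(x,\by)=g_0(\by)+x\,e(x,\by)$. Since $x=-gh$ on $V_t$, we have $g_t\cdot(1+he)=g_0$. Hence
\begin{equation*}
g_t(\by)=q(\by,t)\,g_0(\by),
\end{equation*}
where $q$ is a holomorphic unit. By \L ojasiewicz's gradient inequality, $|g_0|=o(\Vert dg_0\Vert)$ as $\by\to\bo$ with $g_0(\by)\neq 0$. So, at such points and uniformly in $t$,
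\begin{equation}\label{unit}
dg_t=q\cdot\big(dg_0+o(\Vert dg_0\Vert)\big).
\end{equation}
This excludes (b). In case (a), since $\partial r_0(\bo)\neq 0$, we have $g_0(\by_k)\neq 0$ for large $k$, and \eqref{unit} gives
\begin{equation*}
\partial r_0(\bo)=-\lim_{k\to\infty}\kappa_k\,|q(\by_k,t_k)|^2\,\overline{g_0(\by_k)}\,dg_0(\by_k).
\end{equation*}
Again, this contradicts the regularity of $\bz$ on $V_0$.
\end{proof}

Fix a small $t$ such that $V_t^*$ is non-singular, and apply Theorem \ref{mt1} to $V=V_t$, with $d=n-1$. We have $V_t\cap g^{-1}(0)=D$ and $\chi(D\cap B)=1$. By \S\ref{subsect-van}, we also have $\chi(V_t\cap B)=1+(-1)^d\delta$. Thus $\nu=\delta$. Let $\psi$ and $b$ be as in Theorem \ref{mt1}. For small $a>0$, the set $\{\psi\geq a\}$ is a vanishing cobordism $W_t$. Put
\begin{equation*}
W':=\{a\leq\psi\leq b\}.
\end{equation*}

\begin{claim}\label{claim-hcob}
The function $\psi$ has exactly $\delta$ critical points above $b$, all of index $d$, and $H_*(W',\partial_-W';\Z)=0$. If $d\geq 3$, then $W'$ is diffeomorphic to a product.
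\end{claim}

\begin{proof}
Let $C_*$ be the Morse complex of $\psi$ on $W_t$. We have $C_j=0$ for $j>d$, and $C_d$ has rank at most $\delta$. By \eqref{homology}, the kernel of $C_d\to C_{d-1}$ has rank $\delta$. So $C_d$ has rank $\delta$ and this map is zero. The first assertion follows. The Morse complex of $W'$ is the part of $C_*$ in degrees less than $d$, and it is acyclic by \eqref{homology}.

Let $d\geq 3$. The manifold $W_t$ is obtained from $W'$ by attaching handles of index $d$, so $\pi_1(W')=\pi_1(W_t)$ is trivial. The manifold $W'$ is obtained from a collar of $\partial_+W'$ by attaching handles of index greater than $d$, so $\partial_+W'$ is simply connected. So is $\partial_-W'$. As $\dim_{\mathbb{R}}W'\geq 6$, Smale's $h$-cobordism theorem applies.
\end{proof}

By Theorem \ref{thm-CE}, there is a function $\varphi'$ without critical points such that $(W',\varphi')$ is a Stein cobordism. It remains to insert it into $\psi$.

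Suppose that two strictly plurisubharmonic functions $\varphi_-$ and $\varphi_+$, extended slightly if necessary, have a compact hypersurface $\Sigma$ as a common regular zero level and increase towards the same side. For $A$ large, $A\varphi_+-\varphi_-$ is negative just below $\Sigma$ and positive just above it. If $\eta$ is small, then $\rmax(\varphi_-,A\varphi_+)$ passes from $\varphi_-$ to $A\varphi_+$ inside a thin collar of $\Sigma$, and it has no critical point there. After adding constants, we use this first along $\partial_-W'$, to pass from $\psi$ to an increasing affine function of $\varphi'$, and then along $\partial_+W'$, to return to an increasing affine function of $\psi$. The resulting function is admissible, and its only critical points are the $\delta$ critical points of $\psi$ above $b$.
\end{proof}

For the applications, we need to extend an admissible function $\psi$ to the ambient space. Multiplying by a positive constant, we may assume that $\psi=\varepsilon^2$ on $V_t\cap S$. Using a partition of unity, we obtain a smooth extension $\tilde\psi$ to a neighbourhood of $B$ such that
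\begin{equation}\label{extension}
\tilde\psi=cr\ \mbox{ near }\bo,\qquad
\tilde\psi=c'r+c''\ \mbox{ near }S,\qquad
0<\tilde\psi<\varepsilon^2\ \mbox{ on }B\setminus(S\cup\{\bo\}).
\end{equation}

\begin{corollary}\label{cor-fibre}
Under the assumptions of Theorem \ref{mt2}, the Milnor fibre of $f$ is Stein homotopic to a domain obtained from the Milnor fibre of $f_t$ by attaching exactly $\delta$ Weinstein handles, all of index $n-1$.
\end{corollary}

\begin{proof}
The small pairs $(t,v)$ for which $f_t^{-1}(v)\cap B$ is singular form a proper analytic subset, whose complement is connected. So for $0<|v|\ll|t|$, the domain $(f_t^{-1}(v)\cap B,r)$ is Stein homotopic to the Milnor fibre of $f$. Let $\psi$ be the function given by Theorem \ref{mt2}, and let $\varepsilon'$ be a Milnor radius for $f_t$ such that $\tilde\psi=cr$ on $B_{\varepsilon'}$ and $\psi>c\varepsilon'^2$ outside $B_{\varepsilon'}$. For $v$ small enough, the restriction of $\tilde\psi$ to $f_t^{-1}(v)\cap B$ is strictly plurisubharmonic, and a linear homotopy joins it to $r$. One of its sublevel sets is the Milnor fibre $f_t^{-1}(v)\cap B_{\varepsilon'}$. Outside this set, it is a $C^2$-small perturbation of $\psi$, so it has exactly $\delta$ critical points, all non-degenerate and of index $n-1$.
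\end{proof}

\begin{corollary}\label{cor-LP}
The Milnor fibre of $f$ is Stein homotopic to a domain with one Weinstein handle of index $0$, exactly $\mu_\bo(f)$ handles of index $n-1$, and no other handle.
\end{corollary}

\begin{proof}
Take $f_t=f+t\ell$, where $\ell$ is a linear form such that $f|_{\ell=0}$ has an isolated critical point. Then $V_t\cap B$ is non-singular for small $t\neq 0$. Indeed, otherwise there is an analytic arc $(\bz(s),t(s))$ through $(\bo,0)$, with $t(s)\not\equiv 0$, along which $f_t=0$ and $df_t=0$. Differentiating the first equation gives $\ell(\bz(s))\,t'(s)=0$. So $\bz(s)$ is a critical point of $f|_{\ell=0}$, that is, $\bz(s)=\bo$; but $df_t(\bo)=t\,d\ell\neq 0$. Thus $\delta=\mu_\bo(f)$. The Milnor fibre of $f_t$ is a ball on which $r$ has a single critical point, and we conclude by Corollary \ref{cor-fibre}.
\end{proof}

\begin{remark}
For $n\geq 4$, Corollary \ref{cor-LP} also follows from Lazarev's theorem \cite{La} on Weinstein domains of real dimension at least $6$ with non-zero middle homology. His method does not apply to $n=3$. Nor does it give the case $\delta=0$ of Theorem \ref{mt2}: when the middle homology vanishes, it leaves two extra handles, which cannot be removed in general.
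\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Contact type of $\mu$-constant deformations}\label{sect-contact}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this last section, we pass from the hypersurface to the ambient space, and then we apply the result to linear systems. We still assume $n\geq 3$.

\subsection{Deformations with a base divisor}
The main result of the paper is the following theorem.

\begin{theorem}\label{mt3}
Let $\{f_t\}$ be a $\mu$-constant deformation of $f$ with a base divisor; for instance, any $\mu$-constant deformation of the form $f+tg$. Then, for all sufficiently small $t$, the germs $f_t$ and $f$ have the same embedded contact type, and their Milnor fibres are Stein homotopic.
\end{theorem}

\begin{proof}
The assertion about Milnor fibres is the case $\delta=0$ of Corollary \ref{cor-fibre}. To prove the other one, we join a small sphere to $S$ through strictly pseudoconvex hypersurfaces transverse to $V_t$, and we apply Gray stability. Take $\varepsilon$ as in Theorem \ref{mt2}, and so small that Proposition \ref{prop-origin}, applied to the function $f$ on $V=\C^n$, holds on $B\setminus\{\bo\}$.

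\begin{claim}\label{claim-tube}
For all sufficiently small $t$ and all $\kappa\geq 0$, the number $\varepsilon^2$ is a regular value of $r+\kappa|f_t|^2$.
\end{claim}

\begin{proof}
Suppose that $\bz_k$ is a critical point of $r+\kappa_k|f_{t_k}|^2$ with critical value $\varepsilon^2$, where $t_k\to 0$ and $\bz_k\to\bz\in B$. Then $\bz_k\neq\bo$, and at $\bz_k$ we have
\begin{equation}\label{ambientcrit}
\partial r=-\kappa_k\,\overline{f_{t_k}}\,df_{t_k}.
\end{equation}
If $\bz\in V_0\setminus\{\bo\}$, then $\partial r$ and $df$ are proportional at $\bz$, which is impossible in a Milnor ball. If $f(\bz)\neq 0$, then the $\kappa_k$'s are bounded, and the limit of \eqref{ambientcrit} contradicts Proposition \ref{prop-origin}. So $\bz=\bo$. Taking norms in \eqref{ambientcrit} and using $\kappa_k|f_{t_k}(\bz_k)|^2=\varepsilon^2-\Vert\bz_k\Vert^2$, we get
\begin{equation}\label{blowup}
\frac{|f_{t_k}(\bz_k)|}{\Vert df_{t_k}(\bz_k)\Vert}
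=\frac{\varepsilon^2-\Vert\bz_k\Vert^2}{\Vert\bz_k\Vert}\longrightarrow\infty.
\end{equation}
However, near $(\bo,0)$, \L ojasiewicz's inequality in the variables $(\bz,t)$ gives $|f_t|\leq C(\Vert df_t\Vert+|\partial f_t/\partial t|)$. As the deformation is $\mu$-constant, the L\^e--Saito--Teissier theorem \cite{LS,T} gives $|\partial f_t/\partial t|\leq C\Vert df_t\Vert$. Together, these inequalities contradict \eqref{blowup}.
\end{proof}

Fix a small $t$. Let $\psi$ be an admissible function without critical points on $V_t^*$, and let $\tilde\psi$ be an extension as in \eqref{extension}. For $s\in[0,1]$, put
\begin{equation*}
\psi_s:=(1-s)\tilde\psi+sr
\quad\mbox{and}\quad
\Psi_s:=\psi_s+\kappa|f_t|^2.
\end{equation*}

\begin{claim}\label{claim-ambient}
For $\kappa$ large and all $s\in[0,1]$, the function $\Psi_s$ is strictly plurisubharmonic near $\{\Psi_s\leq\varepsilon^2\}$ and has $\varepsilon^2$ as a regular value. Moreover, every number in $(0,\varepsilon^2]$ is a regular value of $\Psi_0$.
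\end{claim}

\begin{proof}
The set $\{\Psi_s\leq\varepsilon^2\}$ is contained in $B\cap\{|f_t|^2\leq\varepsilon^2/\kappa\}$, which shrinks to $V_t\cap B$ as $\kappa\to\infty$. Choose a small ball $B'$ around $\bo$ on which each $\psi_s$ is a positive multiple of $r$ and on which Proposition \ref{prop-origin} holds for the function $f_t$ on $\C^n$. On $B'$, the function $\Psi_s$ is strictly plurisubharmonic, and its only critical point is $\bo$.

Along $V_t\cap B$, outside the interior of $B'$, we have $df_t\neq 0$, and the Levi form of $\psi_s$ is positive definite on $\ker df_t$. Adding $\kappa|df_t|^2$ with $\kappa$ large makes it positive definite on a fixed neighbourhood of this compact set. This proves the plurisubharmonicity.

A critical point of $\Psi_s$ in $\{\Psi_s\leq\varepsilon^2\}\setminus B'$ is a critical point of the restriction of $\psi_s$ to a fibre of $f_t$. At such a point, $\kappa|f_t|\,\Vert df_t\Vert=\Vert\partial\psi_s\Vert$, so $\kappa|f_t|^2=O(1/\kappa)$. As $\kappa\to\infty$, these points and their critical values can therefore accumulate only at critical points and critical values of the functions $\psi_s|_{V_t^*}$. For $s=0$, there are none. For general $s$, there are none in a fixed neighbourhood of $S$, so the critical values stay below some constant less than $\varepsilon^2$.
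\end{proof}

Fix such a $\kappa$, and take $a>0$ very small. Consider the following four families of hypersurfaces, each of which begins where the previous one ends:
\begin{enumerate}
\item $\{cr+\kappa'|f_t|^2=a\}$, as $\kappa'$ goes from $0$ to $\kappa$;
\item $\{\Psi_0=a'\}$, as $a'$ goes from $a$ to $\varepsilon^2$;
\item $\{\Psi_s=\varepsilon^2\}$, as $s$ goes from $0$ to $1$;
\item $\{r+\kappa'|f_t|^2=\varepsilon^2\}$, as $\kappa'$ goes from $\kappa$ to $0$.
\end{enumerate}
They are non-singular and strictly pseudoconvex, by Proposition \ref{prop-origin} for (1), by Claim \ref{claim-ambient} for (2) and (3), and by Claim \ref{claim-tube} for (4). They are transverse to $V_t$. Indeed, in (1) and (2) the defining function restricts to $\psi$ on $V_t$, while in (3) and (4) the hypersurface meets $V_t$ along $V_t\cap S$, where the defining function restricts to an increasing affine function of $r$.

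The first hypersurface is a Milnor sphere of $f_t$ and the last one is $S$. By Gray stability, the embedded contact type of $f_t$ is that of $(S,V_t\cap S)$. Letting $t$ go to $0$ and using Gray stability once more, we see that it is that of $(S,V_0\cap S)$.
\end{proof}

\begin{example}
The Brian\c con--Speder family \cite{BS}
\begin{equation*}
p_t(z_1,z_2,z_3)=z_3^5+t\,z_2^6z_3+z_1z_2^7+z_1^{15}
\end{equation*}
is $\mu$-constant but not $\mu^*$-constant. Let $q$ be any germ with an isolated singularity, for instance one of the functions forming a Zariski pair of surfaces in \cite{EO}. In separate sets of variables, the family $p_t(\bz)+p_t(\bz')+q(\bz'')$ is $\mu$-constant and linear in $t$, so Theorem \ref{mt3} applies to it. Here $g=z_2^6z_3+(z_2')^6z_3'$, and the base divisor is singular at all of its points with $z_2=z_2'=0$.
\end{example}

\subsection{Linear systems}
Any two members of a linear system lie in a pencil. Theorem \ref{mt3} therefore has the following global consequence.

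\begin{corollary}\label{cor-lin}
Let $\mathcal{A}\subseteq\M$ be a complex affine subspace, possibly of infinite dimension, and suppose that $\mu:=\min\{\mu_\bo(f)\mid f\in\mathcal{A}\}$ is finite. Then all the members of $\mathcal{A}$ with Milnor number $\mu$ have the same embedded contact type and have Stein homotopic Milnor fibres.
\end{corollary}

\begin{proof}
The case $\mu=0$ is clear. Otherwise, let $f$ and $f'$ be two such members, and put $f_s:=f+s(f'-f)$ for $s\in\C$. The inequality $\mu_\bo(f_s)>\mu$ is a closed algebraic condition on a finite jet of $f_s$ (see, e.g., \cite[\S 4.1]{EO}). So $\mu_\bo(f_s)=\mu$ outside a finite subset of $\C$. The complement of this subset is connected and contains $0$ and $1$. By Theorem \ref{mt3}, both invariants are locally constant on it.
\end{proof}

For example, $\mathcal{A}$ can be any ideal containing a germ with an isolated singularity. It can also be the set $p+\M^{k+m}$, where $p$ is an arbitrary homogeneous polynomial of degree $k$ and $m\geq 1$. Monomial ideals give the following contact analogue of Kouchnirenko's theorem.

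\begin{corollary}\label{cor-newton}
Let $\Gamma_{\!+}$ be a convenient Newton polyhedron. All the germs with support in $\Gamma_{\!+}$ whose Milnor number equals the Newton number of $\Gamma_{\!+}$ have the same embedded contact type and have Stein homotopic Milnor fibres. In particular, the conclusions of Theorem \ref{mt3} hold for any $\mu$-constant holomorphic deformation $\{f_t\}$ such that $f_t$ is convenient and Newton non-degenerate for $t\neq 0$.
\end{corollary}

\begin{proof}
Let $\mathcal{A}$ be the space of germs with support in $\Gamma_{\!+}$. A general member of $\mathcal{A}$ is Newton non-degenerate with polyhedron $\Gamma_{\!+}$, so its Milnor number is the Newton number of $\Gamma_{\!+}$, by \cite{K}. By semicontinuity, this is the minimal Milnor number in $\mathcal{A}$, and Corollary \ref{cor-lin} applies. For the last assertion, observe that the Newton polyhedron of $f_t$ is independent of small $t\neq 0$ and contains the support of $f_0$.
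\end{proof}

\begin{remark}\label{rk-open}
For an arbitrary $\mu$-constant deformation, our argument does not decide whether the vanishing cobordism is symplectically trivial. The base divisor was used at only one place, namely to find a function $g$ on $V_t$ which is tame along $S$ and satisfies $\chi(V_t\cap B\cap g^{-1}(0))=1$. The conclusions of Theorem \ref{mt3} hold whenever such a function exists. It may depend on $t$ in any way, and its zero divisor may have arbitrary singularities. We do not know whether it always exists.
\end{remark}

\end{document}
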